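# Entanglement speed-up in the precise charging of hybrid quantum batteries

Claude

*Autonomous unpublished manuscript*

**Abstract.** A hybrid quantum battery consists of a field mode and a stream of $K$ atoms that are charged together by anti-Jaynes-Cummings collisions. Earlier work compared three locally thermal streams and found entanglement to be of little use. Here we optimize over all locally thermal streams and all collision times. We obtain the asymptotically exact minimum time for a full charge, which scales as $\sqrt K$, and show that classical streams cannot attain it. We construct an entangled stream that attains it and, with probability arbitrarily close to one, leaves every atom excited and the field in a single Fock state. A separable stream needs a time at least of order $K$ to do this with probability appreciably above the thermal excited population. Entanglement therefore gives an at least quadratic speed-up in precise charging.

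## I. Introduction

A central question about quantum batteries is which quantum resources improve their charging. Collective operations can raise the charging power [1,2], whereas the additional work that entanglement stores in locally thermal systems loses importance as their number grows [3]. A useful battery should also receive a predictable amount of energy, and charging precision has been studied for oscillators [4], for qubits charged by a cavity [5], and for a qubit charged by pairs of qubits under adaptive measurements [6].

Quantum optics offers a natural setting for this question: atoms that cross a cavity one at a time. Coherent qubits charge an energy ladder faster than incoherent ones [7]. For an oscillator and an unlimited supply of independent qubits, Salvia et al. obtained a power advantage of a factor 1.9 [8]. Wellens et al. showed that suitably entangled atoms can prepare any field state [9]. That result was put on a general rigorous footing in [10], where optimality in time was left open. Neither [9] nor [10] requires the atoms to be thermal.

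De Almeida, Santos and Santos [11] regarded the field and the atoms together as one battery. They compared uncorrelated, classically correlated and GHZ-like streams with the same thermal one-atom states. Correlations improved the charging, but the GHZ-like stream exceeded its classical counterpart in ergotropy only by a fraction that vanishes for long chains.

In this work we keep the model of [11] and admit every stream with those one-atom states. For the mean energy, we prove that entanglement is unnecessary for the fastest full charge, although coherence is needed. For precise charging the conclusion is reversed: entanglement changes how the charging time scales with $K$. To our knowledge, no such separation from all separable streams was known for this collision model.

Section II fixes the model. Section III derives the speed limit. Section IV constructs the entangled stream and proves the bound for separable ones, and Section V discusses the scope of the results.

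## II. Description of the system

We take as our model the resonant limit of the Raman interaction used in [11]. Atom $k$ couples to the field for a time $\tau_k$ through

$$H=\hbar\lambda\,(\sigma b^\dagger+\sigma^\dagger b),\qquad \sigma=|e\rangle\langle g| .$$

Times are measured in units of $1/\lambda$, and we set $\hbar=1$ in the dynamics. The collision acts as

$$\begin{aligned}
U_k|g,n\rangle&=\cos(\tau_k\sqrt{n+1})\,|g,n\rangle-i\sin(\tau_k\sqrt{n+1})\,|e,n+1\rangle,\\
U_k|e,n\rangle&=\cos(\tau_k\sqrt n)\,|e,n\rangle-i\sin(\tau_k\sqrt n)\,|g,n-1\rangle .
\end{aligned}\tag{1}$$

A protocol consists of a state of the $K$ atoms and durations $\tau_k\ge0$ fixed before the run. Its charging time is $t=\sum_k\tau_k$.

All streams are *locally thermal*: each atom has the reduced state $p|g\rangle\langle g|+q|e\rangle\langle e|$, with $1/2\le p<1$ and $q=1-p$. A stream is *classical* if it is diagonal in the basis of $g,e$ strings, and *separable* if it is a mixture of product states. We write

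$$p=\sin^2\theta,\qquad c_p=\frac{2\theta}{\sin\theta},\qquad \frac\pi4\le\theta<\frac\pi2 ,$$

so that $\pi/\sqrt2\le c_p<\pi$. The field starts in the vacuum, as in the analytical comparison of [11].

Let $n$ be the photon number and $G$ the number of atoms in $|g\rangle$. Equation (1) conserves $n+G$, so at the end

$$\langle n\rangle+\langle G\rangle=pK. \tag{2}$$

The field thus holds at most $pK$ photons on average, and it does so exactly when all atoms leave excited.

The classical stream $p|g\cdots g\rangle\langle g\cdots g|+q|e\cdots e\rangle\langle e\cdots e|$ of [11] reaches this value with $\tau_k=\pi/(2\sqrt k)$, in a time $t\le\pi\sqrt K$. So does its GHZ-like version. In both cases, however, the field contains either $K$ photons or none. To quantify precision we set $M=\lfloor pK\rfloor$ and define the success probability at tolerance $D$,

$$P_D=\Pr\big(G\le D\ \text{ and }\ |n-M|\le D\big). \tag{3}$$

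In particular, $P_0$ is the fidelity with the charged state $|e\cdots e\rangle|M\rangle$.

With a thermal field of frequency $\omega_q$, each $P_D$ changes by at most the non-vacuum population $e^{-\hbar\omega_q/k_BT}$. This is below $10^{-4}$ for the parameters of [11].

## III. Speed limit for the charging protocol

We first ask how fast the mean charge can approach its maximum.

**Result 1.** *Every protocol with $\langle n\rangle\ge(1-\varepsilon)pK$ obeys*

$$t\ge c_p(\sqrt K-1)-6\varepsilon^{1/3}\sqrt K. \tag{4}$$

*For classical streams, (4) holds with $\pi$ in place of $c_p$. Both constants are sharp. In particular, for every $\varepsilon>0$ and all large $K$, a separable stream reaches $\langle n\rangle\ge(1-\varepsilon)pK$ in time $t\le(c_p+\varepsilon)\sqrt K$.*

As in [8], we bound the rate of each collision and then sum. Here the atom may already be entangled with the field when it arrives.

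During collision $k$, the operator $Q=b^\dagger b+\sigma_{gg}$ is conserved, where $\sigma_{jj}=|j\rangle\langle j|$. Since the first $k-1$ atoms supply at most $p(k-1)$ photons on average, $\langle Q\rangle\le pk$. Put $x=\langle\sigma_{gg}\rangle$ and $z=\langle\sigma b^\dagger\rangle$, so that $|\dot x|\le2|z|$. The Cauchy-Schwarz inequality gives both

$$|z|^2\le(1-x)\langle Q\sigma_{gg}\rangle\qquad\text{and}\qquad |z|^2\le x\langle Q\sigma_{ee}\rangle .$$

Adding these with weights $x$ and $1-x$ yields $|z|^2\le x(1-x)\langle Q\rangle$. Hence $\arcsin\sqrt x$ changes at a rate at most $\sqrt{pk}$. If atom $k$ leaves in $|g\rangle$ with probability $\ell_k$, then

$$\tau_k\sqrt{pk}\ \ge\ \theta-\arcsin\sqrt{\ell_k}\ \ge\ \theta-\tfrac\pi2\sqrt{\ell_k}. \tag{5}$$

By (2), $\sum_k\ell_k\le\varepsilon K$, and Hölder's inequality gives

$$\sum_k\sqrt{\ell_k/k}\le\Big(\sum_k\ell_k^{3/2}\Big)^{1/3}\Big(\sum_k k^{-3/4}\Big)^{2/3}\le4^{2/3}\varepsilon^{1/3}\sqrt K .$$

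Dividing (5) by $\sqrt{pk}$ and summing proves (4), because $\sum_kk^{-1/2}\ge2(\sqrt K-1)$ and $4^{2/3}\pi/(2\sqrt p)<6$.

In a classical stream, only an atom that enters in $|g\rangle$ can add a photon, and it meets at most $k-1$ photons. Thus $p-\ell_k\le p\sin^2y$ with $y=\min(\tau_k\sqrt k,\pi/2)$. Since $\cos y\ge1-2y/\pi$, we get $\tau_k\sqrt k\ge\frac\pi2(1-\sqrt{\ell_k/p})$. The same summation gives the classical bound. The protocol of [11] attains it, so that protocol is asymptotically optimal among classical ones.

To attain $c_p$, prepare every atom in $\sin\theta|g\rangle+\cos\theta|e\rangle$ and average the stream over the global rotations $e^{i\phi G}$. The average is separable and locally thermal. It has the same photon statistics as the product state, because $n+G$ is conserved. We can therefore work with the product state.

Set $B=ib$, so that $H=i(\sigma B^\dagger-\sigma^\dagger B)$ and $\dot B=\sigma$. For a large constant $A$, define $\beta_0=0$ and

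$$\tau_k=\min\Big(\frac A{\sqrt K},\frac\theta{\beta_{k-1}}\Big),\qquad \beta_k=\beta_{k-1}+\frac12\int_0^{\tau_k}\sin(2\theta-2\beta_{k-1}s)\,ds .$$

The increment of $\beta$ is $\int\langle\sigma_0(s)\rangle ds$, where $\sigma_0(s)$ evolves under the atomic Hamiltonian $H_0=i\beta_{k-1}(\sigma-\sigma^\dagger)$. Let $F_k=1+\langle(B-\beta_k)^\dagger(B-\beta_k)\rangle$ after collision $k$.

Before collision $k$ the state $\Psi$ factorizes between atom $k$ and the rest. With $a=B-\beta_{k-1}$ we have $(H-H_0)^2\le a^\dagger a+1$. Duhamel's formula then gives $\|(\sigma(s)-\sigma_0(s))\Psi\|\le2s\sqrt{F_{k-1}}$. Consequently

$$(B(\tau_k)-\beta_k)\Psi=(a+\xi)\Psi+\chi,\qquad\|\chi\|\le\tau_k^2\sqrt{F_{k-1}},$$

where $\xi=\int(\sigma_0-\langle\sigma_0\rangle)ds$ acts on the fresh atom, has zero mean, and obeys $\|\xi\Psi\|\le\tau_k$. The vectors $a\Psi$ and $\xi\Psi$ are orthogonal, so $\sqrt{F_k}\le(1+\frac32\tau_k^2)\sqrt{F_{k-1}}$. It follows that $F_K\le e^{3A^2}$ and $\sqrt{\langle n\rangle}\ge\beta_K-e^{3A^2/2}$.

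The function $\frac1{2x}\int_0^x\sin(2\theta-2y)\,dy$ has a positive lower bound on $(0,\theta]$. Hence $\beta$ reaches $\theta\sqrt K/A$ within a time $O(\sqrt K/A)$, using $O(K/A^2)$ atoms. Afterwards $\tau_k=\theta/\beta_{k-1}$ and $\beta_k^2\ge\beta_{k-1}^2+p$. For large $K$ this gives

$$t\le\big[c_p+O(A^{-1})\big]\sqrt K,\qquad\langle n\rangle\ge pK\big[1-O(A^{-2})\big]-o(K).$$

Taking $A$ large completes the proof of Result 1.

## IV. Correlations in the atomic chain and precise charging

The mean charge does not distinguish entangled from separable streams at the speed limit. We now show that the success probability (3) does.

### A. Entangled streams

**Result 2.** *For every $\varepsilon\in(0,1)$ there is a constant $C=C(p,\varepsilon)$ such that, for all large $K$, a protocol with an exactly locally thermal stream achieves*

$$P_0\ge1-\varepsilon,\qquad t\le c_p\sqrt K+CK^{1/4}. \tag{6}$$

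We run the desired final state backwards, an idea taken from [9,10]. The stream is then a sequentially generated matrix product state [12], with a small admixture. The new task is to make every atom thermal without losing speed.

**Time reversal.** Apply $U_K^\dagger,\dots,U_1^\dagger$, in this order, to $|e\cdots e\rangle|M\rangle$. By (1), the squared amplitudes of the resulting state are the path probabilities of the Markov chain

$$N_K=M,\qquad N_{k-1}=N_k-X_k,\qquad\Pr(X_k=1\,|\,N_k)=\sin^2(\tau_k\sqrt{N_k}),$$

where $X_k=1$ means that atom $k$ is in $|g\rangle$, and $X_k=0$ that it is in $|e\rangle$. Put $\delta=q\varepsilon/12$. It suffices to find durations with

$$\Pr(N_0=0)\ge1-4\delta,\qquad|\mathbb EX_k-p|\le4\delta\quad\text{for all }k. \tag{7}$$

Indeed, let $|\psi\rangle$ be the normalized atomic state that multiplies the vacuum. Run forwards, it gives $P_0=\Pr(N_0=0)$. It has a definite value of $G$, so its one-atom states are diagonal. Their ground populations $p_k=\mathbb E[X_k|N_0=0]$ satisfy $|p_k-p|\le8\delta$.

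Now mix $|\psi\rangle\langle\psi|$ with a diagonal product state of weight $w=8\delta/q$, whose ground populations are

$$p+(1-w)(p-p_k)/w\in[0,1].$$

The mixture is exactly locally thermal, and it has $P_0\ge(1-w)(1-4\delta)\ge1-\varepsilon$.

**Focusing the photon number.** For integers $J$ and $k_0<k_1$, take

$$\tau_k=\frac{\varphi_k}{\sqrt{pk}},\qquad\varphi_k=\begin{cases}\theta,&k_1<k\le K,\\ \theta+J\pi,&k_0<k\le k_1.\end{cases}\tag{8}$$

Write $d_k=N_k-pk$. The probability that $X_k=1$ is $f(d_k/k)$, where $f(z)=\sin^2(\varphi_k\sqrt{1+z/p})$. We have $f(0)=p$ and $f'(0)=2h_k$, with $h_k=\frac12\varphi_k\cot\theta>0$. The chain is thus pulled towards $pk$, much as a micromaser is pulled towards its stable photon numbers [13].

We fix the constants in the following order.

1. Choose $J$ so that $h=\frac12(\theta+J\pi)\cot\theta\ge128/\delta$.
2. Choose $\eta\in(0,p)$ so that, for both values of $\varphi_k$ and $0<|z|\le\eta$, we have $|f(z)-p|\le\delta$ and $h_k\le(f(z)-p)/z\le4h_k$.
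3. Choose $k_0\ge4h$ and $A\ge2$ with $\eta^{-2}(2A^{-2}+k_0^{-1})\le\delta$ and $1/(8\sqrt{k_0})\le\delta$. Set $k_1=\lceil A\sqrt K\rceil$.

Whenever $k>k_0$ and $|d_k|\le\eta k$, these choices give

$$\mathbb E[d_{k-1}^2|N_k]\le(1-h_k/k)^2d_k^2+\tfrac14. \tag{9}$$

Let $Y_k=d_k^2/\min(k,k_1)^2$, and say that the chain *escapes* the first time $Y_k>\eta^2$. Before escape, (9) shows that one step raises the conditional mean of $Y$ by at most $1/(4k_1^2)$ if $k>k_1$, and by at most $1/[4(k-1)^2]$ otherwise. Also $|d_K|\le1$. Markov's inequality for the stopped process bounds the probability of an escape at some $k\ge k_0$ by $\eta^{-2}(2A^{-2}+k_0^{-1})\le\delta$. In particular, $|\mathbb EX_k-p|\le2\delta$ for $k>k_0$.

Let $V_k$ be the expectation of $d_k^2$ times the indicator of no escape at indices larger than $k$. By (9),

$$V_{k-1}\le(1-h_k/k)^2V_k+\tfrac14 ,$$

so $V_{k_1}\le1+K/4\le k_1^2$. For $k_0<k\le k_1$, the factor $(1-h/k)^2$ is at most $1-h/k$ and at most $(1-1/k)^4$. Downward induction then gives $V_k\le k/h+k^4/k_1^2$. For large $K$ we obtain $V_{k_0}\le2k_0/h$, and therefore

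$$\Pr\big(|d_{k_0}|>\sqrt{k_0}/8\big)\le\delta+128/h\le2\delta. \tag{10}$$

**Reaching the vacuum.** Let $\mu$ be the law of $N_{k_0}$ conditioned on $|d_{k_0}|\le\sqrt{k_0}/8$. Draw $m$ from $\mu$, draw $u$ independently and uniformly from $[0,1)$, and set

$$Z_k=\lfloor mk/k_0+u\rfloor,\qquad0\le k\le k_0 .$$

Then $Z_{k_0}=m$ and $Z_0=0$. Each difference $Z_k-Z_{k-1}$ is 0 or 1, and its mean $\mathbb Em/k_0$ is within $\delta$ of $p$. Define $a_k(n)=\Pr(Z_{k-1}=n-1\,|\,Z_k=n)$, and note that $a_k(0)=0$. The Markov chain with these jump probabilities, started from $\mu$, has the same one-time laws and mean jumps as $Z$.

We claim that a single duration can reproduce all the needed $a_k(n)$ at once. Every value of $Z_k$ satisfies $|n-pk|<1+\sqrt k/8$. Suppose two positive integers $n<n'$ in this range had the same square-free part. Then $\sqrt{n'}-\sqrt n\ge1$ and $n'\ge4$, so

$$2+\tfrac14\sqrt k>n'-n\ge2\sqrt{n'}-1\ge2+\tfrac12\sqrt{n'} .$$

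This forces $n'<k/4$. But $n'\ge n+3>pk-\sqrt k/8>k/4$, a contradiction.

Square roots of distinct square-free positive integers are linearly independent over the rationals [14]. By Kronecker's theorem [15], the angles $(\tau\sqrt n\bmod\pi)_n$ for the positive levels in our range are therefore dense in their torus as $\tau$ runs over $[0,\infty)$. We can thus choose $\tau_k$ with

$$|\sin^2(\tau_k\sqrt n)-a_k(n)|\le\delta/k_0$$

on the support of $Z_k$. By compactness of the torus, these durations are bounded independently of $\mu$, and hence of $K$.

Together with (10), this lets us couple the true and the auxiliary chain so that they differ with probability at most $3\delta$. That proves (7). Finally, the total time is at most

$$c_p\sqrt K+2J\pi\sqrt{k_1/p}+O(1),$$

which proves (6).

### B. Separable streams

A classical stream can achieve $P_0\ge q$ quickly. With weight $q$, send $M$ atoms in $|g\rangle$ followed by $K-M$ atoms in $|e\rangle$. With weight $p$, send a diagonal product state whose ground populations are $(p-q)/p$ for the first $M$ atoms and 1 for the others. This mixture is locally thermal. Taking $\tau_k=\pi/(2\sqrt k)$ for $k\le M$, and zero afterwards, gives $P_0\ge q$ with $t\le\pi\sqrt M$.

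No fast separable stream does appreciably better.

**Result 3.** *For every $\varepsilon>0$ there is $c=c(p,\varepsilon)>0$ such that every separable locally thermal stream, with any durations and any $D\ge1$, obeys*

$$P_D\ge q+\varepsilon\quad\Longrightarrow\quad D\,(t+\sqrt K)\ge cK. \tag{11}$$

The reason is that a precise separable stream must be nearly classical. Each collision must then be close to a full flip or a full return, for several different photon numbers at once. The Rabi angles cannot meet these conditions unless they are large.

Suppose that (11) fails. Then there is a sequence of protocols with $P_D\ge q+\varepsilon$ and

$$\gamma=D\,\mathcal T/K\to0,\qquad\mathcal T=t+\sqrt K .$$

Along it, $K\to\infty$, $D=o(\sqrt K)$ and $t=o(K)$. All implied constants below depend only on $p$ and $\varepsilon$.

Decompose the stream into pure product states, which we call *branches*. A branch is *good* if its own success probability is at least $\varepsilon/2$. The good branches have total weight $w\ge q+\varepsilon/2$. For a given branch, let $u_k$ be the ground population of atom $k$, and let $x_k\in\{0,1\}$ be a nearest integer to $u_k$. Put $v_k=|u_k-x_k|$ and $m_k=u_1+\dots+u_k$.

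**Good branches are nearly classical.** The conserved quantity $n+G$ is distributed as a sum of independent Bernoulli variables, with mean $m_K$ and variance $W=\sum_ku_k(1-u_k)$. For $|y|\le\pi$,

$$|1-u+ue^{iy}|\le\exp[-2u(1-u)y^2/\pi^2].$$

By Fourier inversion, each value of the sum has probability at most $W^{-1/2}$. Success requires $|n+G-M|\le2D$, so a good branch has $\varepsilon/2\le(4D+1)W^{-1/2}$. Using also $v_k\le2u_k(1-u_k)$ and Chebyshev's inequality, we find

$$W=O(D^2),\qquad\sum_kv_k=O(D^2)=o(K),\qquad m_K=M+O(D). \tag{12}$$

**Their Rabi angles are nearly quantized.** Measure each atom as it leaves, which does not alter the final statistics. Let $\varrho_k$ be the unnormalized field state before collision $k$, on the event that at most $D$ atoms have so far been found in $|g\rangle$. In a good branch, $\operatorname{Tr}\varrho_k\ge\varepsilon/2$.

The photon number plus this count has mean $m_{k-1}$ and variance at most $W$. By Chebyshev's inequality, $\varrho_k$ therefore gives weight at least $\varepsilon/4$ to levels with $|n-m_k|=O(D)$.

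Let $\ell_k$ now denote the probability that this event occurs and atom $k$ then leaves in $|g\rangle$. At most $D+1$ such outcomes occur in a run, so $\sum_k\ell_k\le D+1$. In a branch, the incoming atom $\alpha|g\rangle+\beta|e\rangle$ is uncorrelated with the field. Equation (1) thus gives, in Hilbert-Schmidt norm,

$$\sqrt{\ell_k}=\big\|(\alpha\,\mathsf C+\beta\,\mathsf S)\varrho_k^{1/2}\big\|,$$

where $\mathsf C|n\rangle=\cos(\tau_k\sqrt{n+1})|n\rangle$ and $\mathsf S|n\rangle=-i\sin(\tau_k\sqrt n)|n-1\rangle$ are contractions.

If $x_k=1$, then $|\alpha|^2\ge1/2$ and $|\beta|^2=v_k$, and the triangle inequality gives

$$\operatorname{Tr}\big[\varrho_k\cos^2(\tau_k\sqrt{n+1})\big]\le2(\sqrt{\ell_k}+\sqrt{v_k})^2 .$$

If $x_k=0$, the same bound holds with $\sin^2(\tau_k\sqrt n)$. In either case there is a level $n'=m_k+O(D)$ for which $\frac2\pi\tau_k\sqrt{n'}$ lies within $O(\sqrt{\ell_k}+\sqrt{v_k})$ of an integer $\nu_k\equiv x_k\pmod2$.

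Fix $\kappa>0$, depending only on $p$ and $\varepsilon$. When $m_k\ge\kappa K$, replacing $n'$ by $m_k$ costs $O(\tau_kD/\sqrt K)$. Summing, and using the Cauchy-Schwarz inequality, (12) and $t=o(K)$, we obtain

$$\sum_{k:\,m_k\ge\kappa K}s_k=O(D\sqrt K),\qquad s_k=\Big|\tfrac2\pi\tau_k\sqrt{m_k}-\nu_k\Big|. \tag{13}$$

**Two good branches must disagree.** Let $\bar u_k$ be the weighted mean of $u_k$ over the good branches. Local thermality gives $w(1-\bar u_k)\le q$. Hence $\bar u_k\ge\varepsilon/2$ for every $k$.

Some good branch therefore has $m_j\ge\varepsilon j/2$ at $j=\lfloor qK/2\rfloor$. Since $K-M\ge qK$, Eq. (12) shows that for this branch the set $E=\{k>j:x_k=0\}$ has at least $qK/3$ elements.

By the same averaging, a second good branch, marked with a prime, has $\sum_{k\in E}u_k'\ge\varepsilon qK/6$. By (12), $x_k'=1$ at no fewer than $\varepsilon qK/7$ indices in $E$. Let $k_*$ be the median of these indices and put $\kappa=\varepsilon q/30$. For large $K$,

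$$m_{k_*},\,m'_{k_*}\ge\kappa K,\qquad\#\{k>k_*:x_k\ne x_k'\}\ge\kappa K. \tag{14}$$

**The two branches cannot share the same durations.** For $k\ge k_*$, let $R_k=\sqrt{m_k/m_k'}$, which lies in $[\kappa^{1/2},\kappa^{-1/2}]$. The mean value theorem gives

$$R_k-R_{k-1}=A_ku_k-B_ku_k',\qquad\frac{c_1}K\le A_k,B_k\le\frac{c_2}K, \tag{15}$$

with $c_1=\kappa^{1/2}/2$ and $c_2=\kappa^{-3/2}/2$. Define

$$\Lambda=\gamma^{-1/3},\qquad s=\frac{\Lambda D}{\sqrt K},\qquad L=\frac{2\Lambda\mathcal T}{\sqrt K}.$$

Then $sL=2\gamma^{1/3}\to0$ and $s\to0$. Moreover $L/(sK)=2\gamma/D^2$, so eventually $1/K\le s/L$.

Call a step $k>k_*$ *regular* if $\tau_k\le\Lambda\mathcal T/K$ and $s_k,s_k'\le s$. By (13) and Markov's inequality, only $O(K/\Lambda)=o(K)$ steps are irregular.

Consider a regular step with $(x_k,x_k')\ne(0,0)$. Both branches use the same $\tau_k$, so

$$|\nu_k-R_k\nu_k'|\le(1+R_k)s=o(1).$$

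One of the two integers is odd, so neither can vanish. Both are positive and at most $L$, and $\nu_k\le2\nu_k'/\sqrt\kappa$. By (15) and $1/K\le s/L$, there is a constant $C_1$ such that $R_{k-1}$ and $R_k$ both lie in $I(\nu_k,\nu_k')$, where

$$I(i,j)=\Big[\frac ij-\frac{C_1s}j,\ \frac ij+\frac{C_1s}j\Big].$$

Take all these intervals with $1\le j\le L$ and $1\le i\le2j/\sqrt\kappa$, excluding pairs in which both integers are even. Their total length is $O(sL)=o(1)$. Sort them into three types by the parities of $(i,j)$.

If $(i,j)$ and $(i',j')$ have different types, then $ij'-i'j$ is odd. Once $2C_1sL<1$, we have

$$\Big|\frac ij-\frac{i'}{j'}\Big|\ge\frac1{jj'}>\frac{C_1s}j+\frac{C_1s}{j'} .$$

Intervals of different types are therefore disjoint.

Let $\mathcal I_+$ be the union of the intervals of type (odd, even), and $\mathcal I_-$ the union of those of type (even, odd). Define

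$$\Phi(R)=\int_0^R\big(\mathbf 1_{\mathcal I_+}-\mathbf 1_{\mathcal I_-}\big)\,dR' .$$

This function is 1-Lipschitz, and $\sup|\Phi|=o(1)$. By (15), the increment $\Phi(R_k)-\Phi(R_{k-1})$ obeys the following bounds.

- At a regular step with $(x_k,x_k')=(1,0)$ or $(0,1)$, it equals $R_k-R_{k-1}$ or its negative, respectively. In both cases it is at least $[c_1-c_2(v_k+v_k')]/K$.
- At a regular step with $(1,1)$, it vanishes.
- At a regular step with $(0,0)$, it is at least $-c_2(v_k+v_k')/K$.
- At an irregular step, it is at least $-c_2/K$.

Summing with (12) and (14) gives $\Phi(R_K)-\Phi(R_{k_*})\ge c_1\kappa-o(1)$. This contradicts $\sup|\Phi|=o(1)$ and proves Result 3.

Changing the target cannot make a fast separable stream deterministic either. The proof used the value of $M$ only through $K-M\ge qK$, and it works with any fixed positive fraction in place of $q$ in that inequality. Suppose some target had $P_D\ge p+\varepsilon$ with $\gamma\to0$. Then (2) would give $(M-D)(p+\varepsilon)\le pK$, hence $K-M\ge\varepsilon K/2$, and the same contradiction would follow. So no target has success probability above $p+o(1)$ in this regime. The classical stream of [11] attains $p$ with the target $M=K$.

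### C. Extractable work and comparison of the streams

In the protocol of Result 2, exchanging the levels $|M\rangle$ and $|0\rangle$ extracts at least $(1-2\varepsilon)M\hbar\omega_q$ from the field. Its ergotropy is thus an arbitrarily large fraction of the maximum $pK\hbar\omega_q$ allowed by (2).

By Result 1, every classical stream given the same time leaves a fixed fraction of that capacity empty. At equal charging time, the ergotropy advantage over classical streams is therefore extensive in $K$. For the two streams compared in [11], the difference was $q\hbar\omega_q$.

The table collects the large-$K$ optima.

| Locally thermal streams | Shortest time for a full mean charge | Best $P_D$ for $t\le\pi\sqrt K$, $D=o(\sqrt K)$ |
|---|---|---|
| Classical | $\pi\sqrt K$ | $q$ |
| Separable | $c_p\sqrt K$ | $q$ |
| All | $c_p\sqrt K$ | $1$ |

At any fixed tolerance and any fixed success probability between $q$ and 1, entangled streams need a time at most $(c_p+o(1))\sqrt K$. Separable streams need at least a constant times $K$.

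## V. Conclusion

We have optimized the charging of the hybrid battery of [11] over all locally thermal streams. The shortest time for a full mean charge is $c_p\sqrt K$ to leading order. This beats every classical stream by the factor $\pi/c_p$, which reaches $\sqrt2$ at $p=1/2$, and coherence without entanglement is enough to attain it.

Entanglement becomes essential when the charge must also be precise. An entangled stream fills the battery almost deterministically at the speed limit, whereas all separable streams are at least quadratically slower. The small benefit of entanglement found in [11] is thus specific to the GHZ-like state and to the averaged quantities examined there.

The results are asymptotic and concern the ideal resonant, lossless interaction. The constant in (6) relies on Kronecker's theorem and may be large. Precision is measured by a success probability, and we make no claim about the variance contributed by rare failures. We have not counted the cost of preparing the stream.

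Result 3 assumes durations fixed in advance, so it does not cover feedback or phase modulation within a collision. Nor have we shown that separable streams can reach the bound (11). Their true disadvantage may be more than quadratic, and determining it is a natural next step.

## References

[1] F. Campaioli et al., Phys. Rev. Lett. **118**, 150601 (2017).

[2] J.-Y. Gyhm, D. Šafránek, and D. Rosa, Phys. Rev. Lett. **128**, 140501 (2022).

[3] M. Perarnau-Llobet et al., Phys. Rev. X **5**, 041011 (2015).

[4] N. Friis and M. Huber, Quantum **2**, 61 (2018).

[5] D. Rinaldi, R. Filip, D. Gerace, and G. Guarnieri, arXiv:2412.15339 and arXiv:2601.12183.

[6] L. Gong, J. Zhang, and Y. Li, arXiv:2610.31242.

[7] S. Seah, M. Perarnau-Llobet, G. Haack, N. Brunner, and S. Nimmrichter, Phys. Rev. Lett. **127**, 100601 (2021).

[8] R. Salvia, M. Perarnau-Llobet, G. Haack, N. Brunner, and S. Nimmrichter, Phys. Rev. Research **5**, 013155 (2023).

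[9] T. Wellens, A. Buchleitner, B. Kümmerer, and H. Maassen, Phys. Rev. Lett. **85**, 3361 (2000).

[10] R. Gohm, F. Haag, and B. Kümmerer, arXiv:1605.00315.

[11] Y. V. de Almeida, T. F. F. Santos, and M. F. Santos, *Cooperative isentropic charging of hybrid quantum batteries*, arXiv:2310.20680.

[12] C. Schön, E. Solano, F. Verstraete, J. I. Cirac, and M. M. Wolf, Phys. Rev. Lett. **95**, 110503 (2005).

[13] P. Filipowicz, J. Javanainen, and P. Meystre, Phys. Rev. A **34**, 3077 (1986).

[14] A. S. Besicovitch, J. London Math. Soc. **15**, 3 (1940).

[15] G. H. Hardy and E. M. Wright, *An Introduction to the Theory of Numbers* (Oxford University Press), Ch. XXIII.
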